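\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\zet}{\mathfrak z}
\newcommand{\abeg}{\alpha_{\mathrm{begin}}}
\newcommand{\aend}{\alpha_{\mathrm{end}}}
\newcommand{\bbeg}{b_{\mathrm{begin}}}
\newcommand{\bend}{b_{\mathrm{end}}}
\newcommand{\sini}{\sigma_{\mathrm{in}}}
\newcommand{\sfin}{\sigma_{\mathrm{fin}}}
\newcommand{\lini}{\lambda_{\mathrm{in}}}
\newcommand{\lfin}{\lambda_{\mathrm{fin}}}

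\begin{document}

\title[A short proof of the log-correction for variable speed BBM]{Between two barriers: A short proof of the log-correction for variable speed branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alban, Bovier, Gros and Hartung found the centring of the maximum of variable speed branching Brownian motion (BBM) for two classes of speed functions that approach the identity. They showed that the centred maximum and the extremal process have the same limits as for standard BBM. We give a short proof of these results, under the same assumptions and for both classes at once. After a time interval of polylogarithmic length is removed at each end, the contribution of one particle to the Laplace functional is squeezed between two first moments with slightly different barriers. The reflection principle shows that their asymptotics do not depend on the speed function, so the limit can be read off from standard BBM. The proof uses neither entropic repulsion nor tail asymptotics for the F-KPP equation.
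\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models and background}
\emph{Variable speed branching Brownian motion} \cite{DS} is built from a continuous-time Galton--Watson tree and a speed function. Each individual of the tree splits at rate one into $k\ge1$ children with probability $p_k$, where $\sum_k kp_k=2$ and $\kappa\equiv\sum_k k(k-1)p_k<\infty$. We write $n(s)$ for the population size at time $s$. A \emph{speed function} is a right-continuous, non-decreasing map $A\colon[0,1]\to[0,1]$ with $A(0)=0$ and $A(1)=1$. For a time horizon $t$, the particles start at the origin and move along the tree as Brownian motions run with the clock $s\mapsto tA(s/t)$. Given the tree, their final positions are thus centred Gaussian variables with
\begin{equation}\label{eq:cov}
\E\big[\tilde x_i(t)\tilde x_j(t)\,\big|\,\text{tree}\big]=tA\big(d(i,j)/t\big),\qquad i,j\le n(t),
\end{equation}
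where $d(i,j)$ is the time at which the two ancestral lines separate and $d(j,j)=t$. The choice $A(x)=x$ gives standard BBM, whose particles we denote by $x_j$.

For a fixed speed function, the size of the maximum depends on where $A$ lies relative to the diagonal.
\begin{enumerate}[label=(\roman*)]
\item Strictly below the diagonal, with $A'(0)<1<A'(1)$, it is $\sqrt2t-\frac1{2\sqrt2}\ln t$ up to tight fluctuations \cite{BH15}.
\item On the diagonal, Bramson \cite{Br78,Br83} found the centring
\[
m(t)\equiv\sqrt2t-\tfrac3{2\sqrt2}\ln t.
\]
\item If $A$ rises above the diagonal, the linear term is smaller. The correction is logarithmic for piecewise linear $A$ \cite{FZa,BH14,Mal}, and of order $t^{1/3}$ for smooth, strictly concave $A$ \cite{FZb,MZ}.
\end{enumerate}
To resolve the jumps between these regimes, one lets $A=A_t$ tend to the identity as $t\uparrow\infty$. This was done for step functions by Kistler and Schmidt \cite{KS} and for two speeds by Bovier and Hartung \cite{BH20}. Alban, Bovier, Gros and Hartung \cite{ABGH} then treated the two classes below. The purpose of this paper is to give a simpler proof of their results. We write $F_1\ll F_2$ if $t^\epsilon F_1(t)/F_2(t)\to0$ for some $\epsilon>0$.

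\begin{assumption}[Case A]\label{as:A}
We have $A_t(x)>x$ on $(0,1)$, and there is a fixed integer $\ell$ such that:
\begin{enumerate}[label=(\roman*)]
\item $A_t$ is continuous and consists of $\ell$ linear pieces. The $k$-th piece has length $b_k=b_k(t)$ and slope $\sigma_k^2$, where $\sigma_k=\sigma_k(t)>0$. In particular, $\sum_kb_k=\sum_k\sigma_k^2b_k=1$.
\item $A_t$ is concave and tends to the identity.
\item For some $\beta\in(0,1/2)$ and all $k<\ell$, the differences $\delta_k\equiv\sigma_k-\sigma_{k+1}$ satisfy
\[
t^\beta\ll\delta_k^{-1}\ll\sqrt{\min\{b_kt,\,b_{k+1}t\}}.
\]
\end{enumerate}
\end{assumption}

\begin{assumption}[Case B]\label{as:B}
We have $A_t(x)<x$ on $(0,1)$. There are constants $\abeg,\aend\in(0,1/2)$ and $t$-dependent lengths $\bbeg,\bend\in(0,1)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $t^{\abeg-1/2}\ll\bbeg\ll1$. On $[0,\bbeg]$, the function $A_t$ lies between two twice differentiable functions. Both have value $0$ and slope $1-t^{-\abeg}$ at $0$, and their second derivatives are $\ll t^{-\abeg}/\bbeg$ in supremum norm on this interval.
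\item $t^{\aend-1/2}\ll\bend\ll1$. On $[1-\bend,1]$, the function $A_t$ lies between two twice differentiable functions. Both have value $1$ and slope $1+t^{-\aend}$ at $1$, and their second derivatives are $\ll t^{-\aend}/\bend$ in supremum norm on this interval.
\item $\inf\{x-A_t(x)\colon \bbeg\le x\le1-\bend\}\gg t^{-1/2}$.
\end{enumerate}
\end{assumption}

The limits in both cases are described by three classical theorems on standard BBM; see \cite{Bov} for an account with general offspring law. First, the derivative martingale converges almost surely \cite{LS}:
\begin{equation}\label{eq:Z}
Z(t)\equiv\sum_{j\le n(t)}\big(\sqrt2t-x_j(t)\big)\ee^{-\sqrt2(\sqrt2t-x_j(t))}\to Z\in(0,\infty).
\end{equation}
Second, there is a constant $C>0$ such that, for all $y\in\R$,
\begin{equation}\label{eq:max}
\lim_{t\uparrow\infty}\P\Big(\max_{j\le n(t)}x_j(t)-m(t)\le y\Big)=\E\big[\exp\big(-CZ\ee^{-\sqrt2y}\big)\big],
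\end{equation}
see \cite{Br83,LS}. Third, by \cite{ABK,ABBS}, in law for the vague topology,
\begin{equation}\label{eq:ext}
\sum_{j\le n(t)}\delta_{x_j(t)-m(t)}\to\EE\equiv\sum_{k,j}\delta_{\eta_k+\Delta^{(k)}_j}.
\end{equation}
Given $Z$, the $\eta_k$ form a Poisson process with intensity $CZ\sqrt2\ee^{-\sqrt2y}\dd y$. The $\Delta^{(k)}$ are independent copies of the limit in law of BBM seen from its maximum, conditioned on this maximum being at least $\sqrt2t$. In particular, the right-hand side of \eqref{eq:max} is the distribution function of $\max\EE$.

\subsection{Results}
The centring in Case A is
\begin{equation}\label{eq:mplus}
m^+(t)\equiv\sqrt2t\sum_{k=1}^\ell\sigma_kb_k-\frac3{2\sqrt2}\bigg(\sum_{k=1}^\ell\ln(b_kt)+2\sum_{k=1}^{\ell-1}\ln\big(\pi^{1/6}\delta_k\big)\bigg),
\end{equation}
and in Case B it is
\begin{equation}\label{eq:mminus}
m^-(t)\equiv\sqrt2t-\frac{1+2(\abeg+\aend)}{2\sqrt2}\ln t.
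\end{equation}
We write $m^\pm$ for whichever applies. We prove the following two statements, which are Theorems 1.3 and 1.4 of \cite{ABGH}.

\begin{theorem}\label{thm:max}
Under Assumption \ref{as:A} or Assumption \ref{as:B}, for every $y\in\R$,
\[
\lim_{t\uparrow\infty}\P\Big(\max_{j\le n(t)}\tilde x_j(t)-m^\pm(t)\le y\Big)=\E\big[\exp\big(-CZ\ee^{-\sqrt2y}\big)\big],
\]
with $C$ and $Z$ as in \eqref{eq:max}.
\end{theorem}

\begin{theorem}\label{thm:ext}
Under either assumption, the point process $\sum_{j\le n(t)}\delta_{\tilde x_j(t)-m^\pm(t)}$ converges in law, as $t\uparrow\infty$, to the process $\EE$ in \eqref{eq:ext}.
\end{theorem}

The proof in \cite{ABGH} first locates the ancestors of extremal particles by means of barriers, windows at the changes of speed, and entropic repulsion. It then inserts F-KPP tail asymptotics and works backwards, piece by piece, with conditional first and second moments. The two cases are handled separately.

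Our proof rests on two observations. The first is that the barrier need not be placed accurately. We remove an interval of length $\tau=(\ln t)^{12}$ at each end of $[0,t]$, and we move the natural barrier up or down by $L=(\ln t)^2$. Since $\ee^{-L}$ is smaller than any power of $t$, crude estimates show that the upper barrier is not hit and that the second moment below the lower one is negligible. Since the relevant particles at times $\tau$ and $t-\tau$ are at a distance of order $\sqrt\tau$ from the barrier, the two positions give the same answer. The second observation is that the constant in this answer need not be computed. It does not involve the speed function, so it is determined by \eqref{eq:max} and \eqref{eq:ext}. No result of \cite{ABGH} or \cite{BH20} is used, and \eqref{eq:Z}--\eqref{eq:ext} are the only limit theorems for BBM that we need.

Several ingredients come from earlier work. Squeezing the F-KPP equation between linear problems with absorption goes back to Bramson \cite{Br83}. The closest precedent for our shifted barriers is the proof of Bramson's theorem by Nolen, Roquejoffre and Ryzhik \cite{NRR}, which builds on \cite{HNRR}. A non-decreasing exponential tilt is used for inhomogeneous branching walks in \cite{FZa,Mal}. The division of time into three stretches and the integral \eqref{eq:Ct} appear in \cite{ABK}. Extracting the derivative martingale at a slowly growing time follows \cite{BH20,ABGH}, and the Gaussian comparison in Case B follows \cite{BH15,ABGH}.

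As in \cite{ABGH}, we reduce both theorems to Laplace functionals. Call $\phi\in C^\infty(\R)$ a \emph{test function} if it is non-decreasing and, for some $R>0$, vanishes on $(-\infty,-R]$ and is constant on $[R,\infty)$.

\begin{lemma}[{\cite[Lemma 4.4]{BBCM}}]\label{lem:laplace}
Let $\mathcal P_t$ and $\mathcal P$ be point processes on $\R$ with $\mathcal P((0,\infty))<\infty$ almost surely. Then both $\mathcal P_t\to\mathcal P$ and $\max\mathcal P_t\to\max\mathcal P$ in law if and only if $\E[\ee^{-\int\phi\,\dd\mathcal P_t}]\to\E[\ee^{-\int\phi\,\dd\mathcal P}]$ for every test function $\phi$.
\end{lemma}

It therefore suffices to show, for every test function $\phi$, that
\begin{equation}\label{eq:goal}
\Psi_t\equiv\E\Big[\exp\Big(-\sum_{j\le n(t)}\phi\big(\tilde x_j(t)-m^\pm(t)\big)\Big)\Big]\to\Psi\equiv\E\big[\ee^{-\int\phi\,\dd\EE}\big].
\end{equation}
By the same lemma, \eqref{eq:goal} holds for standard BBM with centring $m$.

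\subsection{Outline of the paper}
Section \ref{sec:notation} puts the piecewise linear models in a common form, and Section \ref{sec:prelim} collects elementary tools. In Section \ref{sec:loc} we introduce the two barriers and compute the first moment of the particles that stay below them. This computation is the only step for piecewise linear models in which the two cases differ. Section \ref{sec:proofs} proves \eqref{eq:goal}, first for piecewise linear speed functions and then in all of Case B.

\section{Notation}\label{sec:notation}
We fix a test function $\phi$ and a corresponding $R$. The horizon $t$ is assumed large and is mostly omitted from the notation. Error terms refer to $t\uparrow\infty$ and are uniform in the space variables over the stated ranges. They may depend on $\phi$, on the offspring law and on the family $(A_t)$. We write $w_+=\max\{w,0\}$ and set
\[
\Sigma(s)\equiv tA_t(s/t),\qquad G(s)\equiv s-\Sigma(s),\qquad L\equiv(\ln t)^2,\qquad\tau\equiv(\ln t)^{12}.
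\]

Up to Subsection \ref{sec:general} we consider only families of the following two types, which we call \emph{admissible}. Each comes with a centring and with a right-continuous, non-decreasing step function $\lambda$.

\smallskip
\noindent\textbf{Type A.} Either Assumption \ref{as:A} holds, or $\ell=1$ and $\sigma_1=b_1=1$. The second alternative is standard BBM, for which $m^+=m$. The centring is $m^+$. We put $t_k\equiv(b_1+\dots+b_k)t$, $t_0\equiv0$, and $\lambda\equiv\sqrt2/\sigma_k$ on $[t_{k-1},t_k)$, with $\lambda(t)\equiv\sqrt2/\sigma_\ell$.

\smallskip
\noindent\textbf{Type B.} The function $\Sigma$ is continuous and piecewise linear, and
\begin{equation}\label{eq:typeB}
\min\{G(s),H\}=\min\{as,\;H,\;a'(t-s)\},\qquad0\le s\le t.
\end{equation}
Here $a\sim t^{-\abeg}$, $a'\sim t^{-\aend}$ and $H=t^{1/2+\epsilon}$, with $0<\epsilon<\frac12-\max\{\abeg,\aend\}$. Thus $G$ is linear on $[0,H/a]$ and on $[t-H/a',t]$, both of length $o(t)$, and $G\ge H$ in between. The centring is $m^-$, and $\lambda\equiv\sqrt2$.

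\smallskip
For both types, $\Sigma'$ and $\lambda$ are constant on $[0,\tau]$ and on $[t-\tau,t]$. We denote their values there by $\sini^2,\lini$ and $\sfin^2,\lfin$. Define
\[
f(s)\equiv\int_0^s\Big(\frac1{\lambda}+\frac{\lambda\Sigma'}2\Big)\dd r,\qquad y_j(s)\equiv f(s)-\tilde x_j(s),\qquad D\equiv f(t)-m^\pm(t).
\]
The curve $f$ is the natural barrier, and we call $y_j(s)$ the \emph{depth} of particle $j$. The value $f(t)$ is $\sqrt2t\sum_k\sigma_kb_k$ for type A and $\sqrt2t$ for type B. Hence
\begin{equation}\label{eq:D}
\ee^{-\sqrt2D}=\begin{cases}\prod_{k=1}^\ell(b_kt)^{-3/2}\prod_{k=1}^{\ell-1}\big(\sqrt\pi\,\delta_k^3\big)^{-1}&\text{for type A},\\[3pt] t^{-1/2-\abeg-\aend}&\text{for type B}.\end{cases}
\end{equation}
Assumption \ref{as:A} gives $\sigma_\ell\le1\le\sigma_1$, $t^{-1/2}\le\delta_k\le t^{-\beta}$ and $b_kt\ge t^{2\beta}$. For type B we have $\sini^2=1-a$ and $\sfin^2=1+a'$. So every admissible family satisfies
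\begin{equation}\label{eq:close}
D=O(\ln t),\qquad|\sini-1|+|\sfin-1|+\sup_s|\lambda(s)-\sqrt2|=o(1/\tau).
\end{equation}
In particular, $f(\tau)$ and $f(t)-f(t-\tau)$ are both equal to $\sqrt2\tau+o(1)$.

\section{Preliminaries}\label{sec:prelim}
Let $B$ be a standard Brownian motion. Under $\P_{s_0,z}$, the branching process starts from one particle at depth $z$ at time $s_0$, and $Y$ denotes the process
\[
Y(s)\equiv z+\int_{s_0}^s\Big(\frac1\lambda-\frac{\lambda\Sigma'}2\Big)\dd r+B\big(\Sigma(s)-\Sigma(s_0)\big),\qquad s\ge s_0.
\]
Its drift is zero for type A and $G'/\sqrt2$ for type B. As $\lambda$ is a step function, the integrals $\int\lambda\,\dd y$ below are finite sums.

\begin{lemma}[Many-to-one]\label{lem:mto}
For every measurable functional $F\ge0$ of paths on $[s_0,s_1]$,
\[
\E_{s_0,z}\Big[\sum_{j\le n(s_1)}F(y_j)\Big]=\E_{s_0,z}\Big[\ee^{\int_{s_0}^{s_1}\lambda\,\dd Y}F(Y)\Big].
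\]
\end{lemma}

\begin{proof}
The left-hand side equals $\ee^{s_1-s_0}\E[F(f-X)]$, where $X$ is the trajectory of a single particle. By the definition of $f$,
\[
\ee^{s_1-s_0}=\ee^{\int\lambda\,\dd(f-X)}\cdot\ee^{\int\lambda\,\dd X-\frac12\int\lambda^2\dd\Sigma}.
\]
The last factor is the Girsanov density that gives $X$ the drift $\lambda\Sigma'$. Under the new measure, $f-X$ has the law of $Y$.
\end{proof}

For a continuous path $y$ and a level $\theta$, summation by parts gives
\begin{equation}\label{eq:parts}
\int_{s_0}^{s_1}\lambda\,\dd y=\lambda(s_1)\big(y(s_1)-\theta\big)-\lambda(s_0)\big(y(s_0)-\theta\big)-\int_{(s_0,s_1]}(y-\theta)\,\dd\lambda.
\end{equation}
Since $\lambda$ is non-decreasing, the last integral is non-negative if $y\ge\theta$ throughout.

By the reflection principle, a Brownian bridge of length $V$ from $x>0$ to $x'>0$ stays positive with probability
\begin{equation}\label{eq:bridge}
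1-\ee^{-2xx'/V}.
\end{equation}
So Brownian motion killed at $0$ has the transition density
\[
p_V(x,x')=(2\pi V)^{-1/2}\ee^{-(x-x')^2/2V}\big(1-\ee^{-2xx'/V}\big).
\]
The bounds $u\ee^{-u}\le1-\ee^{-u}\le u$ yield
\begin{equation}\label{eq:killed}
\ee^{-(x+x')^2/2V}\le\frac{p_V(x,x')}{\sqrt{2/\pi}\,V^{-3/2}\,xx'}\le1.
\end{equation}

We will use the following form of Gaussian comparison.

\begin{lemma}[Kahane \cite{Kah}; see also {\cite[Theorem 3.5]{Bov}}]\label{lem:kahane}
Let $\xi,\xi'$ be centred Gaussian vectors in $\R^n$ with $\E[\xi_i^2]=\E[\xi_i'^2]$ and $\E[\xi_i\xi_j]\le\E[\xi'_i\xi'_j]$ for all $i,j$. Let $F\in C^2(\R^n)$ be bounded together with its first and second derivatives. If $\partial_i\partial_jF\ge0$ for all $i\ne j$, then $\E[F(\xi)]\le\E[F(\xi')]$.
\end{lemma}

The rest of this section concerns standard BBM at time $\tau$. A union bound gives, for all $w\in\R$,
\begin{equation}\label{eq:tail}
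\P\Big(\max_{j\le n(\tau)}x_j(\tau)>\sqrt2\tau+w\Big)\le\int_w^\infty\frac{\ee^{-\sqrt2x-x^2/2\tau}}{\sqrt{2\pi\tau}}\,\dd x\le\tau^{-1/2}\ee^{-\sqrt2w-w_+^2/2\tau}.
\end{equation}
The initial stretch of time will be described by
\[
z_j\equiv\sqrt2\tau-x_j(\tau),\qquad W\equiv\sum_{j\le n(\tau)}\ee^{-\sqrt2z_j},\qquad\Omega_t\equiv\Big\{\max_{j\le n(\tau)}|x_j(\tau)|\le\sqrt2\tau-1\Big\}.
\]
By \eqref{eq:tail} and symmetry, $\P(\Omega_t)\to1$. The final stretch will be described by
\[
v(w)\equiv1-\E\Big[\exp\Big(-\sum_{j\le n(\tau)}\phi\big(x_j(\tau)-\sqrt2\tau-w\big)\Big)\Big],\qquad g(w)\equiv\ee^{\sqrt2w}v(w),
\]
and by the number
\begin{equation}\label{eq:Ct}
C_t\equiv\sqrt{\frac2\pi}\int_0^\tau w\,g(w)\,\dd w.
\end{equation}
Note that $C_t$ does not depend on the speed function. As $\phi$ vanishes to the left of $-R$, \eqref{eq:tail} implies
\begin{equation}\label{eq:g}
g(w)\le\ee^{\sqrt2R}\,\tau^{-1/2}\,\ee^{-(w-R)_+^2/2\tau},\qquad w\in\R.
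\end{equation}
The next lemma says that a displacement of order $L$ is not felt at either end.

\begin{lemma}\label{lem:shift}
We have $L\int_{-2L}^\tau g(w)\,\dd w=o(1+C_t)$, and $LW\to0$ in probability.
\end{lemma}

\begin{proof}
For $w\ge L\ln t$ we have $L\le w/\ln t$. On $[-2L,L\ln t]$ we use \eqref{eq:g}. This gives
\[
L\int_{-2L}^\tau g(w)\,\dd w\le\frac{\sqrt{\pi/2}\,C_t}{\ln t}+O\Big(\frac{L^2\ln t}{\sqrt\tau}\Big),
\]
and $L^2\ln t/\sqrt\tau=1/\ln t$. Similarly, on $\Omega_t$ all $z_j$ are positive, so that
\[
LW\le\frac{Z(\tau)}{\ln t}+L\sum_{j\le n(\tau)}\ee^{-\sqrt2z_j}\one_{\{0\le z_j\le L\ln t\}}.
\]
The first term tends to zero by \eqref{eq:Z}. By Lemma \ref{lem:mto} for standard BBM, the second has mean $L\,\P(0\le B(\tau)\le L\ln t)\le1/\ln t$.
\end{proof}

\section{Localisation of paths}\label{sec:loc}
We now turn to the middle stretch $[\tau,t-\tau]$. Let $\NN_\theta(s)$ be the set of particles alive at time $s$ whose depth has been larger than $\theta$ during all of $[\tau,s]$. For measurable $h\colon\R\to[0,1]$, set
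\begin{equation}\label{eq:UQ}
\begin{aligned}
U(z)&\equiv1-\E_{\tau,z}\Big[\prod_{j\le n(t-\tau)}\big(1-h(y_j(t-\tau))\big)\Big],\\
Q_\theta(z)&\equiv\E_{\tau,z}\Big[\sum_{j\in\NN_\theta(t-\tau)}h(y_j(t-\tau))\Big].
\end{aligned}
\end{equation}

\begin{proposition}[Two barriers]\label{prop:barriers}
Suppose that $\sup_{y>L}\ee^{\lfin y}h(y)\le t^c$ for a constant $c$. Then, for all $z\ge0$,
\[
\big(1-\kappa t^{c+1}\ee^{-L}\big)Q_L(z)\le U(z)\le Q_{-L}(z)+\ee^{-\lini(z+L)}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mto} and the branching property,
\[
M(s)\equiv\sum_{j\le n(s)}\exp\Big(-\int_\tau^s\lambda\,\dd y_j\Big)
\]
is a non-negative martingale with $M(\tau)=1$. Suppose that a particle first reaches depth $-L$ at time $s$. Then \eqref{eq:parts} with $\theta=-L$ shows that its term in $M(s)$ is at least $\ee^{\lini(z+L)}$. By Doob's inequality, the probability that this happens to some particle is at most $\ee^{-\lini(z+L)}$. Otherwise all particles at time $t-\tau$ belong to $\NN_{-L}(t-\tau)$. Writing $h_j=h(y_j(t-\tau))$, we get the upper bound from $1-\prod_j(1-h_j)\le\sum_jh_j$.

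For the lower bound, keep only the particles in $\NN_L(t-\tau)$ and use
\[
1-\prod_j(1-h_j)\ge\sum_jh_j-\sum_{i\ne j}h_ih_j.
\]
Let $q(s,y)$ be defined like $Q_L$, but starting from depth $y>L$ at time $s$ and imposing the barrier on $[s,t-\tau]$. By Lemma \ref{lem:mto} and \eqref{eq:parts} with $\theta=0$,
\[
q(s,y)\le\ee^{-\lambda(s)y}\sup_{y'>L}\ee^{\lfin y'}h(y')\le t^c\ee^{-L}.
\]
Sorting the pairs by the time at which their ancestral lines separate gives the many-to-two formula (see, e.g., \cite{HR})
\[
\E_{\tau,z}\Big[\sum_{i\ne j\in\NN_L(t-\tau)}h_ih_j\Big]=\kappa\int_\tau^{t-\tau}\E_{\tau,z}\Big[\sum_{i\in\NN_L(s)}q(s,y_i(s))^2\Big]\dd s.
\]
Bound one of the two factors $q$ by $t^c\ee^{-L}$. By the branching property, the remaining expectation is $Q_L(z)$ for every $s$. The right-hand side is therefore at most $\kappa t^{c+1}\ee^{-L}Q_L(z)$.
\end{proof}

To evaluate $Q_\theta$, define a kernel $K$ by
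\[
K(z,y)\,\dd y\equiv\E_{\tau,z}\Big[\ee^{-\int_\tau^{t-\tau}Y\dd\lambda};\ Y>0\text{ on }[\tau,t-\tau],\ Y(t-\tau)\in\dd y\Big].
\]
It vanishes unless $z,y>0$, and $\int K(z,y)\,\dd y\le1$. Lemma \ref{lem:mto} and \eqref{eq:parts} give
\begin{equation}\label{eq:QK}
Q_\theta(z)=\ee^{-\lini(z-\theta)}\int_\theta^\infty K(z-\theta,y-\theta)\,\ee^{\lfin(y-\theta)}h(y)\,\dd y.
\end{equation}
The following proposition explains the centrings: they normalise $K$ to the same asymptotic form for all models.

\begin{proposition}[The kernel]\label{prop:kernel}
For every admissible family, uniformly in $z,y\in(0,4\tau]$,
\[
\ee^{\sqrt2D}K(z,y)=(1+o(1))\sqrt{2/\pi}\;zy+O(1/t).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:kernel} for type A}
Here $Y$ has no drift. Its variance increases by some $V_k\sim b_kt$ during $[t_{k-1},t_k]\cap[\tau,t-\tau]$, and $\lambda$ has a jump of size $\gamma_k\sim\sqrt2\,\delta_k$ at $t_k$. With $u_0=z$ and $u_\ell=y$, the Markov property gives
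\[
K(z,y)=\int_{(0,\infty)^{\ell-1}}\prod_{k=1}^\ell p_{V_k}(u_{k-1},u_k)\prod_{k=1}^{\ell-1}\ee^{-\gamma_ku_k}\,\dd u_k.
\]
If $\ell=1$, there is no integral. Substitute $u_k=\xi_k/\gamma_k$ for $1\le k<\ell$ and use \eqref{eq:killed}. This yields
\[
K(z,y)=\Big(\frac2\pi\Big)^{\ell/2}zy\prod_{k=1}^\ell V_k^{-3/2}\prod_{k=1}^{\ell-1}\gamma_k^{-3}\int_{(0,\infty)^{\ell-1}}\rho\,\prod_{k=1}^{\ell-1}\xi_k^2\ee^{-\xi_k}\,\dd\xi_k,
\]
where $\exp\big(-\sum_k(u_{k-1}+u_k)^2/2V_k\big)\le\rho\le1$. By Assumption \ref{as:A}(iii), we have $\gamma_k^2\min\{V_k,V_{k+1}\}\to\infty$. Also $\tau^2=o(\min\{V_1,V_\ell\})$. Hence $\rho\to1$ for each fixed $\xi$, uniformly in $z,y\le4\tau$. By dominated convergence, the integral tends to $2^{\ell-1}$, again uniformly. Finally, $2\sqrt{2/\pi}\,\gamma_k^{-3}\sim(\sqrt\pi\,\delta_k^3)^{-1}$, and comparison with \eqref{eq:D} gives the claim.\qed

\subsection{Proof of Proposition \ref{prop:kernel} for type B}
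Now $\lambda$ is constant. Put $r(s)\equiv\Sigma(s)-\Sigma(\tau)$ and $T\equiv r(t-\tau)\sim t$. The variable $Y(t-\tau)$ is Gaussian with mean $z+o(1)$ and variance $T$, so its density at $y$ is $(1+o(1))(2\pi t)^{-1/2}$. Conditionally on $Y(t-\tau)=y$,
\[
Y(s)=G(s)/\sqrt2+\zet(r(s)),
\]
where $\zet$ is a Brownian bridge of length $T$ from $z-a\tau/\sqrt2$ to $y-a'\tau/\sqrt2$. We need the probability that this path stays positive.

By \eqref{eq:typeB}, $G(s)/\sqrt2$ equals $J_1(r(s))$ for $s\le H/a$ and $J_2(r(s))$ for $s\ge t-H/a'$, where
\[
J_1(r)\equiv\frac a{\sqrt2}\Big(\tau+\frac r{1-a}\Big),\qquad J_2(r)\equiv\frac{a'}{\sqrt2}\Big(\tau+\frac{T-r}{1+a'}\Big).
\]
At all other times $s$, the three numbers $G(s)/\sqrt2$, $J_1(r(s))$ and $J_2(r(s))$ are at least $H/\sqrt2$. The two end pieces have length $o(T)$, and $r$ maps $[\tau,t-\tau]$ onto $[0,T]$. So on the event $\{\sup|\zet|\le H/2\}$, the path $Y$ stays positive if and only if
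\begin{equation}\label{eq:halves}
\zet+J_1>0\text{ on }[0,T/2]\qquad\text{and}\qquad\zet+J_2>0\text{ on }[T/2,T].
\end{equation}
By \eqref{eq:bridge},
\[
\P\big(\sup|\zet|>H/2\big)\le2\exp\big(-2(H/2-5\tau)^2/T\big)\le\ee^{-t^\epsilon}.
\]

Condition on $\zet(T/2)=\xi$ with $|\xi|\le H/2$. The two events in \eqref{eq:halves} are then independent. We have $\zet(0)+J_1(0)=z$ and $J_1(T/2)\sim aT/(2\sqrt2)$, while $H=o(aT)$ and $az\to0$. By \eqref{eq:bridge}, the first event has probability
\[
1-\exp\Big(-\frac{4z\,(\xi+J_1(T/2))}T\Big)=(1+o(1))\sqrt2\,az.
\]
In the same way, the second has probability $(1+o(1))\sqrt2\,a'y$. Altogether,
\[
K(z,y)=(1+o(1))\frac{2aa'}{\sqrt{2\pi t}}\,zy+O\big(\ee^{-t^\epsilon}\big).
\]
Since $aa't^{-1/2}\sim\ee^{-\sqrt2D}$ by \eqref{eq:D}, the claim follows.\qed

\section{Proofs of Theorems \ref{thm:max} and \ref{thm:ext}}\label{sec:proofs}

\subsection{The descendants of one particle}
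For an admissible family, let
\[
h(y)\equiv1-\E_{t-\tau,y}\Big[\exp\Big(-\sum_{j\le n(t)}\phi\big(\tilde x_j(t)-m^\pm(t)\big)\Big)\Big],
\]
and define $U$ by \eqref{eq:UQ}. The branching property at times $\tau$ and $t-\tau$ gives
\begin{equation}\label{eq:product}
\Psi_t=\E\Big[\prod_{j\le n(\tau)}\big(1-U(y_j(\tau))\big)\Big].
\end{equation}

\begin{proposition}\label{prop:U}
For every admissible family, uniformly in $z\in[0,3\tau]$,
\[
\ee^{\sqrt2z}U(z)=C_tz+(1+C_t)\big(o(1)\,z+O(L)\big).
\]
\end{proposition}

\begin{proof}
We first express $h$ through $v$. On $[t-\tau,t]$, the displacements are $\sfin$ times those of a standard BBM. The descendants of a particle at depth $y$ therefore end up at the points
\[
m^\pm(t)+\sfin\big(x_j(\tau)-\sqrt2\tau-w\big),\qquad\text{where}\quad y=\sfin w+D'.
\]
Here $D'=f(t-\tau)+\sqrt2\sfin\tau-m^\pm(t)=D+o(1)$. Put $\eta=2R|\sfin-1|=o(1)$. Then
\[
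\phi(x-\eta)\le\phi(\sfin x)\le\phi(x+\eta),\qquad x\in\R.
\]
Indeed, this follows from monotonicity if $|x|\le2R$, and otherwise the three values coincide. Hence $v(w+\eta)\le h(y)\le v(w-\eta)$. Since $U$ is monotone in $h$, it suffices to prove the proposition when
\[
h(\sfin w+D')=v(w)\quad\text{for all }w,\qquad\text{for some }D'=D+o(1).
\]

For such $h$, and with $y=\sfin w+D'$, \eqref{eq:close} gives
\[
\ee^{\lfin y}h(y)=(1+o(1))\,\ee^{\sqrt2D}\,\ee^{(\lfin\sfin-\sqrt2)w}g(w).
\]
For $-2L\le w\le\tau$, the right-hand side is $(1+o(1))\ee^{\sqrt2D}g(w)$. For $w>\tau$, by \eqref{eq:g}, it is at most $\ee^{\sqrt2D}\ee^{-w/4}\le1/t$. Depths $y>-L$ correspond to values $w>-2L$, so these two ranges are all that we need. In particular, $h$ satisfies the hypothesis of Proposition \ref{prop:barriers}.

Let $\theta=\pm L$ and insert these estimates into \eqref{eq:QK}. Using \eqref{eq:close} for the prefactor, and $\int K\,\dd y\le1$ for the range $w>\tau$, we obtain
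\[
\ee^{\sqrt2z}Q_\theta(z)=(1+o(1))\int_{-2L}^\tau\ee^{\sqrt2D}K\big(z-\theta,\,\sfin w+D'-\theta\big)\,g(w)\,\dd w+O(1/t).
\]
Both arguments of $K$ are at most $4\tau$. Their positive parts are $z+O(L)$ and $w_++O(L)$. Proposition \ref{prop:kernel} and then Lemma \ref{lem:shift} give
\begin{align*}
\ee^{\sqrt2z}Q_\theta(z)&=(1+o(1))\big(z+O(L)\big)\sqrt{\frac2\pi}\int_{-2L}^\tau\big(w_++O(L)\big)g(w)\,\dd w+O(\tau/t)\\
&=C_tz+(1+C_t)\big(o(1)\,z+O(L)\big).
\end{align*}
This holds for both signs of $\theta$. Moreover, $\kappa t^{c+1}\ee^{-L}=o(1)$ and $\ee^{\sqrt2z-\lini(z+L)}=o(1)$. Proposition \ref{prop:barriers} now completes the proof.
\end{proof}

\subsection{Piecewise linear speed functions}\label{sec:linear}
We prove \eqref{eq:goal} for every admissible family. On $[0,\tau]$ we may take $\tilde x_j=\sini x_j$, with one fixed standard BBM. On $\Omega_t$ we have $1\le z_j\le2\sqrt2\tau$ and, by \eqref{eq:close}, $y_j(\tau)=z_j+o(1)$ uniformly in $j$. Proposition \ref{prop:U} thus shows that, on $\Omega_t$,
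\begin{equation}\label{eq:Uj}
U_j\equiv U(y_j(\tau))=\ee^{-\sqrt2z_j}\Big(C_tz_j+(1+C_t)\big(o(1)\,z_j+O(L)\big)\Big).
\end{equation}
Sum over $j$. Since $Z(\tau)\to Z$, $LW\to0$ and $\P(\Omega_t)\to1$,
\begin{equation}\label{eq:sum}
\frac{\sum_jU_j-C_tZ}{1+C_t}\to0\qquad\text{in probability}.
\end{equation}

Take any sequence $t\uparrow\infty$ along which $C_t$ converges to some $C_*\in[0,\infty]$. We claim that, along this sequence,
\begin{equation}\label{eq:subseq}
\Psi_t\to\E\big[\ee^{-C_*Z}\big].
\end{equation}
If $C_*=\infty$, then \eqref{eq:sum} and $Z>0$ imply $\prod_j(1-U_j)\le\exp(-\sum_jU_j)\to0$ in probability. If $C_*<\infty$, then $\sum_jU_j\to C_*Z$ in probability. In addition, $z_j\ee^{-\sqrt2z_j}\le\ee^{-z_j/\sqrt2}\le\sqrt W$. So \eqref{eq:Uj} gives $\max_jU_j=O(\sqrt W+LW)$ on $\Omega_t$, which tends to zero in probability. Hence $\prod_j(1-U_j)\to\ee^{-C_*Z}$ in probability. In both cases, \eqref{eq:subseq} follows from \eqref{eq:product} by bounded convergence.

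The numbers $C_t$ are the same for all admissible families, and standard BBM is one of these families. For standard BBM we know that $\Psi_t\to\Psi$. Therefore $\E[\ee^{-C_*Z}]=\Psi$, and \eqref{eq:subseq} says that $\Psi_t\to\Psi$ along our sequence for every admissible family. Every sequence $t\uparrow\infty$ has a subsequence along which $C_t$ converges in $[0,\infty]$. This proves \eqref{eq:goal} for all admissible families, and in particular in Case A.

\subsection{General speed functions in Case B}\label{sec:general}
Let Assumption \ref{as:B} hold, and abbreviate
\[
a_0=t^{-\abeg},\qquad a_0'=t^{-\aend},\qquad S=\bbeg t,\qquad S'=\bend t.
\]
By Taylor's formula, there is $\eta=\eta(t)\to0$ such that
\begin{equation}\label{eq:taylor}
\begin{aligned}
|G(s)-a_0s|&\le\eta\,a_0s&&\text{on }[0,S],\\
|G(s)-a_0'(t-s)|&\le\eta\,a_0'(t-s)&&\text{on }[t-S',t].
\end{aligned}
\end{equation}
Choose $H=t^{1/2+\epsilon}$ with $\epsilon>0$ so small that $H=o(a_0S)$, $H=o(a_0'S')$, and $G\ge H$ on $[S,t-S']$. This is possible by (a), (b) and (c), respectively. We now enclose $\Sigma$ between two functions of type B.

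For the upper bound, take
\[
\overline\Sigma(s)\equiv s-\min\big\{(1-\eta)a_0s,\;H,\;(1-\eta)a_0'(t-s)\big\}.
\]
It is increasing and of type B. By \eqref{eq:taylor} and the choice of $H$, we have $\Sigma\le\overline\Sigma$.

For the lower bound, put $a=(1+\eta)a_0$ and $a'=(1+\eta)a_0'$. Let $\underline\Sigma$ be the continuous function that equals $(1-a)s$ on $[0,S]$, is constant on $[S,t-S']$, is linear on $[t-S',t-S'/2]$, and equals $t-(1+a')(t-s)$ on $[t-S'/2,t]$. As $S,S'=o(t)$, it is non-decreasing and is at most $t-(1+a')(t-s)$ on all of $[t-S',t]$. Thus $\underline\Sigma\le\Sigma$ on the two end intervals by \eqref{eq:taylor}, and on $[S,t-S']$ because $\Sigma$ is non-decreasing. On $[S,t-S'/2]$ we have $s-\underline\Sigma(s)\ge\min\{aS,a'S'/2\}\ge H$. So $\underline\Sigma$ satisfies \eqref{eq:typeB} and is of type B.

Condition on the tree and consider
\[
F(\xi)=\exp\Big(-\sum_{j\le n(t)}\phi\big(\xi_j-m^-(t)\big)\Big).
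\]
For $i\ne j$ we have $\partial_i\partial_jF=\phi'(\xi_i-m^-(t))\,\phi'(\xi_j-m^-(t))\,F\ge0$. By \eqref{eq:cov}, the three Gaussian vectors associated with $\underline\Sigma\le\Sigma\le\overline\Sigma$ have ordered covariances, and all their variances equal $t$. Lemma \ref{lem:kahane} therefore places $\Psi_t$ between the Laplace functionals for $\underline\Sigma$ and $\overline\Sigma$. Both converge to $\Psi$ by Subsection \ref{sec:linear}.

This proves \eqref{eq:goal} in Case B as well. Theorems \ref{thm:max} and \ref{thm:ext} now follow from Lemma \ref{lem:laplace}, since the distribution function of $\max\EE$ is continuous.\qed

\begin{thebibliography}{99}

\bibitem{ABBS} E.~A\"id\'ekon, J.~Berestycki, \'E.~Brunet and Z.~Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157:405--451, 2013.

\bibitem{ABGH} A.~Alban, A.~Bovier, A.~Gros and L.~Hartung. From 1 to infinity: The log-correction for the maximum of variable-speed branching Brownian motion. \emph{Electron. J. Probab.} 30:1--46, 2025. arXiv:2405.03580.

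\bibitem{ABK} L.-P.~Arguin, A.~Bovier and N.~Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157:535--574, 2013.

\bibitem{BBCM} J.~Berestycki, \'E.~Brunet, A.~Cortines and B.~Mallein. A simple backward construction of branching Brownian motion with large displacement and applications. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022. arXiv:1810.05809.

\bibitem{Bov} A.~Bovier. \emph{Gaussian Processes on Trees: From Spin Glasses to Branching Brownian Motion}. Cambridge University Press, 2017.

\bibitem{BH14} A.~Bovier and L.~Hartung. The extremal process of two-speed branching Brownian motion. \emph{Electron. J. Probab.} 19, 2014.

\bibitem{BH15} A.~Bovier and L.~Hartung. Variable speed branching Brownian motion 1. Extremal processes in the weak correlation regime. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 12:261--291, 2015.

\bibitem{BH20} A.~Bovier and L.~Hartung. From 1 to 6: a finer analysis of perturbed branching Brownian motion. \emph{Comm. Pure Appl. Math.} 73:1490--1525, 2020.

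\bibitem{Br78} M.~Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31:531--581, 1978.

\bibitem{Br83} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44(285), 1983.

\bibitem{DS} B.~Derrida and H.~Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51:817--840, 1988.

\bibitem{FZa} M.~Fang and O.~Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{FZb} M.~Fang and O.~Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. \emph{J. Stat. Phys.} 149:1--9, 2012.

\bibitem{HNRR} F.~Hamel, J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. \emph{Netw. Heterog. Media} 8:275--289, 2013.

\bibitem{HR} S.~C.~Harris and M.~I.~Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53:226--242, 2017.

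\bibitem{Kah} J.-P.~Kahane. Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens. \emph{Israel J. Math.} 55:109--110, 1986.

\bibitem{KS} N.~Kistler and M.~A.~Schmidt. From Derrida's random energy model to branching random walks: from 1 to 3. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{LS} S.~P.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15:1052--1061, 1987.

\bibitem{MZ} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52:1144--1160, 2016.

\bibitem{Mal} B.~Mallein. Maximal displacement in a branching random walk through interfaces. \emph{Electron. J. Probab.} 20, 2015.

\bibitem{NRR} J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik. Convergence to a single wave in the Fisher-KPP equation. \emph{Chinese Ann. Math. Ser. B} 38:629--646, 2017.

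\end{thebibliography}

\end{document}
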